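\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\BA}{\mathbb A}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BI}{\mathbb I}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
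\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\partial}
\newcommand{\HS}{\BR^N_+}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[Compressible flows in the half-space]{Local and global well-posedness of compressible viscous fluid flows in the half-space in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in the half-space $\HS$, $N\ge2$, with the non-slip condition. When the initial density and momentum are prescribed in $B^{s+1}_{q,1}\times B^s_{q,1}$, we prove local well-posedness for all $N-1<q<\infty$ and $-1+N/q\le s<1/q$. This includes the critical line for $q\ge2N$. When the velocity is prescribed instead, we determine exactly the part of this range in which the problem is well-posed. We then show that small solutions are global under a low frequency condition of $L_2$ type. In particular, in every dimension there is a unique global solution for small data in Danchin's class $(\dot B^{N/2-1}_{2,1}\cap\dot B^{N/2}_{2,1})\times\dot B^{N/2-1}_{2,1}$, where for $N\ge4$ the initial velocity is required to vanish on the boundary.
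\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $\HS=\{x=(x',x_N)\in\BR^N\mid x_N>0\}$. We consider the problem
\begin{equation}\label{ns}\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0&&\text{in $\HS\times(0,T)$},\\
\pd_t(\rho\bv)+\dv(\rho\bv\otimes\bv)-\alpha\Delta\bv-\beta\nabla\dv\bv+\nabla P(\rho)&=0&&\text{in $\HS\times(0,T)$},\\
\bv|_{\pd\HS}=0,\qquad(\rho,\rho\bv)|_{t=0}&=(\rho_0,\bm_0).
\end{aligned}\right.\end{equation}
The constants $\alpha$ and $\beta$ satisfy $\alpha>0$ and $\alpha+\beta>0$. The pressure $P$ is smooth on $(0,\infty)$, and $P'(\rho_*)>0$, where $\rho_*>0$ is the density at infinity. We write
$$B^\mu=B^\mu_{q,1}(\HS),\quad\CH^\mu=B^{\mu+1}\times(B^\mu)^N,\quad U=(\rho-\rho_*,\rho\bv),\quad U_0=(\rho_0-\rho_*,\bm_0).$$
Throughout the paper we assume
\begin{equation}\label{range}
N-1<q<\infty,\qquad-1+\frac Nq\le s<\frac1q.
\end{equation}
The lower bound for $s$ is the scaling critical one, and below it $B^{s+1}\not\subset L_\infty$. At $s=1/q$, elements of $B^s$ begin to have boundary traces.

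Kuo and Shibata \cite{KS} proved the local well-posedness of \eqref{ns} for data $(\rho_0-\rho_*,\bv_0)\in\CH^s$ under \eqref{range} and the further restriction that $s>-N/q$ if $q\ge2N$. We remove this restriction, and we prove that small solutions are global.

By a \emph{solution on $[0,T]$} we mean a pair $(\rho,\bv)$ which satisfies \eqref{ns} in the sense of distributions, with $\inf\rho>0$ and
\begin{equation}\label{class}
U\in C([0,T],\CH^s),\qquad\bv\in L_1((0,T),B^{s+2}),\qquad\bv|_{\pd\HS}=0.
\end{equation}
Our main results are the following two theorems and their corollaries.

\begin{thm}\label{thm:local}
Assume \eqref{range}. Every $U_0\in\CH^s$ with $\inf\rho_0>0$ has a neighborhood in $\CH^s$ on which problem \eqref{ns} has a solution on a common interval $[0,T]$, and $(U,\bv)$ depends continuously on the data in the spaces \eqref{class}. On any interval there is at most one solution with given data, and it satisfies $\bv\in L_{\infty,\rm loc}((0,T],B^{s+2})$.
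\end{thm}

\begin{cor}\label{cor:vel}
Assume \eqref{range}, and let $\bm_0=\rho_0\bv_0$.

$(1)$ If $s>-1/2$, or if $s=-1/2$ and $q>2N$, then Theorem \ref{thm:local} holds with $U$ replaced by $(\rho-\rho_*,\bv)$. Moreover, $\rho-\rho_*$ and $\bv$ belong to $W^1_1((0,T),B^s)$.

$(2)$ In all other cases the solution map is discontinuous at the equilibrium. Namely, there are $(\rho_0^n-\rho_*,\bv_0^n)\in C_0^\infty(\HS)$ tending to $0$ in $\CH^s$ such that for no $T>0$ do they have solutions on $[0,T]$ with $\bv^n\to0$ in $L_1((0,T),B^{s+2})$.
\end{cor}

\begin{thm}\label{thm:global}
Assume \eqref{range}. There exist $\epsilon_0>0$ and $C$ with the following property. Let $\|U_0\|_{\CH^s}\le\epsilon\le\epsilon_0$, and assume one of the two conditions below.
\begin{itemize}
\item[(A)] $q\ge2$ and $\|U_0\|_{L_2\times H^{-1}}\le\epsilon$.
\item[(B)] $N\ge3$, $q\ge2N-2$, and $U_0=U_0^1+U_0^2$ with $\|U_0^1\|_{L_2}+\|U_0^2\|_{\dot B^{N/2-1}_{2,1}}\le\epsilon$. If $N\ge4$, the momentum part of $U_0^2$ vanishes on $\pd\HS$.
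\end{itemize}
Then the solution of \eqref{ns} exists for all $t>0$, and
\begin{equation}\label{globalest}
\sup_{t\ge0}\bigl(\|U(t)\|_{\CH^s}+\|\bv\|_{L_1((t,t+1),B^{s+2})}\bigr)\le C\epsilon.
\end{equation}
\end{thm}

\begin{cor}\label{cor:danchin}
Let $N\ge2$, $2N-2\le q<\infty$ and $s=-1+N/q$. Suppose that
$$\epsilon=\|\rho_0-\rho_*\|_{\dot B^{N/2-1}_{2,1}(\HS)\cap\dot B^{N/2}_{2,1}(\HS)}+\|\bv_0\|_{\dot B^{N/2-1}_{2,1}(\HS)}$$
is small enough, and that $\bv_0|_{\pd\HS}=0$ if $N\ge4$. Then \eqref{ns} with $\bm_0=\rho_0\bv_0$ has a unique global solution, and \eqref{globalest} holds.
\end{cor}

\begin{remark}
(1) Corollary \ref{cor:vel} (1) covers the whole range of \cite{KS} and adds $-1/2\le s\le-N/q$ for $q>2N$.

(2) For $N=q=2$, condition (A) follows from smallness in $\CH^s$. In any dimension, (A) admits the data $\rho_0=\rho_*$, $\bv_0=\lambda^\theta\sin(\lambda x_1)\chi(x)$ with $\chi\in C_0^\infty(\HS)^N$, any $\theta<1$ and large $\lambda$, if we take $q$ large and $s=-1+N/q$. Condition (B) admits infinite energy.

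(3) The data in Corollary \ref{cor:danchin} are those of Danchin's theorem \cite{D00} in $\BR^N$, but the conclusion is weaker in one respect. The solution is controlled in the $L_q$ based critical norm, with $L_1$ bounds that are uniformly local in time. We do not prove that it stays bounded in the $L_2$ based homogeneous spaces. Likewise, data with $s\ge1/q$ are covered only through imbedding into \eqref{range}, and we do not prove that their extra regularity persists.
\end{remark}

We now describe the method. In Lagrange coordinates all nonlinear terms are divergences of products in the algebra $B^{s+1}$, as in Danchin \cite{D14}. The only product that can fail is $\rho_0\pd_t\bu$. We never split it. Instead we prove $L_1$ maximal regularity for $\pd_t(\rho_0\bu)-\alpha\Delta\bu-\beta\nabla\dv\bu$ with the momentum as datum. For $s<0$ this follows from the $L_q$ theory by duality, without any multiplier property of $\rho_0$.

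For Theorem \ref{thm:global} we do not seek $L_1$ estimates on $(0,\infty)$. We show that, over a long but fixed time, the flow halves the $\CH^s$ norm up to a very weak norm. This is a boundary version of the effective flux argument of Hoff \cite{Hoff} and Haspot \cite{H11}. Under (A) the weak norm is bounded by the energy. Under (B) we split the data, in the spirit of Calder\'on \cite{Cal}, and use a relative energy (cf.\ \cite{FJN}) with respect to an approximate solution which carries the low frequencies. The approximate solution is built in a critical space whose $N/2-1$ derivatives are all \emph{tangential}, so that boundary layers do no harm.

\subsection{Problem Reformulation}
After rescaling and adding a constant to $P$, we may assume $\rho_*=1$, $P(1)=0$ and $P'(1)=1$. Set $a_0=\rho_0-1$ and
$$\BS(M)=\alpha M+\beta(\operatorname{tr}M)\BI,\qquad L\bu=-\dv\BS(\nabla\bu)=-\alpha\Delta\bu-\beta\nabla\dv\bu.$$
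On $H^1_0$ we have $\langle L\bu,\bu\rangle\ge\min(\alpha,\alpha+\beta)\|\nabla\bu\|_{L_2}^2$. For a Lagrangian velocity $\bu$, put
$$\zeta=\int_0^t\bu\d\tau,\qquad X(y,t)=y+\zeta(y,t),\qquad J=\det\nabla X,\qquad\BA=(\nabla X)^{-1}.$$
With $\bv\circ X=\bu$, the mass equation becomes $\rho\circ X=\rho_0/J$, and \eqref{ns} becomes
\begin{equation}\label{lag}
\pd_t(\rho_0\bu)+L\bu=\dv\BF(\bu),\qquad\bu|_{\pd\HS}=0,\qquad\rho_0\bu|_{t=0}=\bm_0,
\end{equation}
where
\begin{equation}\label{F}\begin{aligned}
\BF(\bu)&=J\,\BS(\nabla\bu\,\BA)\BA^\top-\BS(\nabla\bu)-JP(\rho_0/J)\BA^\top\\
&=\Psi(\nabla\zeta)\nabla\bu-\Phi(a_0,\nabla\zeta).
\end{aligned}\end{equation}
Here $\Psi$ and $\Phi$ are smooth, $\Psi(0)=0$, and $\Phi(a_0,\nabla\zeta)-(a_0-\dv\zeta)\BI$ vanishes to second order at the origin. The transformation is justified in Section \ref{sec:local}.

\subsection{Short History}
In $\BR^N$, global solutions for small critical data were constructed by Danchin \cite{D00}. His theorem was extended to $L_q$ frameworks in \cite{CD,CMZ10,H11}, and recently in \cite{GSY,CG}, where the momentum is used as the unknown at low frequencies. With velocity data in the critical space, the problem is locally well-posed for $q<2N$ \cite{D14,GYZ} and ill-posed for $q\ge2N$ \cite{CMZ15,IO}. Corollary \ref{cor:vel} (2) uses the same interaction of high frequencies as the latter works. Theorem \ref{thm:local} shows that, in the half-space, the ill-posedness comes entirely from the product $\rho_0\bv_0$.

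For the non-slip condition, Danchin and Tolksdorf \cite{DT} obtained local and global results in critical spaces in bounded domains. In unbounded domains, the critical results known to us are local in time: \cite{KS} for the half-space, \cite{KS2} for exterior domains, and \cite{COS} for perturbed half-spaces. Global solutions in the half-space are known for smooth small data, by Matsumura and Nishida \cite{MN} (see \cite{KK} for their decay), and in classes of weak solutions \cite{Per,WZ}. Xu and Zhong \cite{XZ} point out the lack of a global critical theory in the half-space. They prove a scaling invariant global result for a different problem, with the slip condition and vacuum at infinity.

\subsection{Notation}
Function spaces are taken on $\HS$ and are defined by restriction from $\BR^N$. We write $H^k=W^k_2$, $\|\cdot\|_p=\|\cdot\|_{L_p}$, and $L_p(Y)$ for $Y$-valued functions on the time interval under consideration. Primes on $\nabla$, $\dv$ and $\Delta$ refer to $x'$. Let $\Sigma_\vartheta=\{\lambda\ne0\mid|\arg\lambda|\le\pi-\vartheta\}$ and $D_p=W^2_p\cap W^1_{p,0}$, and set
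$$Y_1=D_q,\qquad Y_0=L_q,\qquad Y_{-1}=(D_{q'})^*.$$
We use the following standard facts \cite{Tr,RS,BCD}.

(B1) If $-1+1/q<\mu<1/q$, then $C_0^\infty(\HS)$ is dense in $B^\mu$, and odd reflection identifies $B^\mu$ with the odd elements of $B^\mu_{q,1}(\BR^N)$. Hence $B^\mu=(Y_0,Y_1)_{\mu/2,1}$ if $\mu>0$, and $B^\mu=(Y_0,Y_{-1})_{-\mu/2,1}=(L_q,W^{-1}_q)_{-\mu,1}$ if $\mu<0$.

(B2) Under \eqref{range}, $B^{s+1}$ is an algebra of continuous functions vanishing at infinity, and it multiplies $B^\mu$ for $0<\mu\le s+1$. Smooth functions vanishing at the origin act on $B^{s+1}$ as locally Lipschitz maps.

\section{Spectral Analysis}

Let $\CU=\{\eta\mid\eta-1\in B^{s+1},\ \inf\eta>0\}$. Each $\eta\in\CU$ is uniformly continuous and tends to $1$ at infinity, and $L$ is strongly elliptic. We may therefore use the classical $L_p$ theory \cite{ADN,DHP} in the following form. For $1<p<\infty$ there are $\vartheta\in(0,\pi/2)$ and $\gamma>0$ such that, for $\lambda\in\Sigma_\vartheta+\gamma$, the operator $\lambda\eta+L:D_p\to L_p$ has an inverse $\CR_\eta(\lambda)$, and
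\begin{equation}\label{res}
|\lambda|\,\|\CR_\eta(\lambda)\bff\|_p+\|\CR_\eta(\lambda)\bff\|_{W^2_p}\le C\|\bff\|_p.
\end{equation}
The same theory and interpolation give
\begin{equation}\label{ell}
\|\bu\|_{B^{\mu+2}}\le C(\|L\bu\|_{B^\mu}+\|\bu\|_{B^\mu})\qquad(\bu\in D_q,\ 0<\mu<1).
\end{equation}
Let $E_\eta(t)=e^{-t\eta^{-1}L}\eta^{-1}$. This is the inverse Laplace transform of $\CR_\eta(\lambda)$.

\begin{lem}\label{lem:E}
For $0<t\le T$, $i\in\{-1,0\}$ and $k\in\{0,1\}$, we have
$$\|E_\eta(t)\|_{\CL(Y_i,Y_k)}\le Ct^{i-k},\qquad\|E_{\eta'}(t)-E_{\eta''}(t)\|_{\CL(Y_i,Y_k)}\le Ct^{i-k}\|\eta'-\eta''\|_\infty,$$
whenever $\eta'$ and $\eta''$ are close to $\eta$ in $L_\infty$.
\end{lem}

\begin{proof}
The operator $\lambda\eta+L$ is symmetric. Transposing \eqref{res} with $p=q'$, we see that $\CR_\eta(\lambda)$ extends to a uniformly bounded operator from $Y_{-1}$ to $Y_0$. Thus $\|\CR_\eta(\lambda)\|_{\CL(Y_i,Y_k)}\le C|\lambda|^{k-i-1}$ for $(i,k)\ne(-1,1)$. By a Neumann series the same bounds hold uniformly near $\eta$. The identity $\CR_{\eta'}-\CR_{\eta''}=\lambda\CR_{\eta'}(\eta''-\eta')\CR_{\eta''}$ gives them for the difference, with the extra factor $\|\eta'-\eta''\|_\infty$. Integration along the boundary of the sector proves the lemma for $(i,k)\ne(-1,1)$. The last case follows from $E_\eta(t)=E_\eta(t/2)\eta E_\eta(t/2)$.
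\end{proof}

The next lemma describes the effect of the boundary on the density. Let $G$ and $\tilde G$ be the inverses of $1-\Delta$ with the Dirichlet and the Neumann condition, respectively. By (B1), $G$ is an isomorphism of $B^s$ onto $\{f\in B^{s+2}\mid f|_{\pd\HS}=0\}$.

\begin{lem}\label{lem:H}
The operator $H=2(1-\Delta')(\tilde G-G)$ is a bounded projection on $B^{s+1}$, and
$$\dv G\nabla f=-f+\tfrac12Hf+Gf\qquad(f\in B^{s+1}).$$
\end{lem}

\begin{proof}
By elliptic regularity $H$ is bounded on $L_q$ and on $W^2_q$, hence on $B^{s+1}$. Taking the Fourier transform in $x'$ and setting $\omega=(1+|\xi'|^2)^{1/2}$, we have
$$\widehat{Hf}(\xi',x_N)=2\omega\int_0^\infty e^{-\omega(x_N+y_N)}\hat f(\xi',y_N)\d y_N,$$
so $H^2=H$. For smooth $f$ we have $G\pd_Nf=\pd_N\tilde Gf$. Therefore
$$\pd_NG\pd_Nf=-f+(1-\Delta')\tilde Gf,\qquad\dv'G\nabla'f=Gf-(1-\Delta')Gf.$$
We add these identities and use density.
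\end{proof}

\section{$L_1$ semigroup}

\begin{thm}\label{thm:MR}
Let $\eta\in\CU$, $T>0$ and $-1+1/q<\mu<1/q$. For $\bm_0\in B^\mu$ and $\bff\in L_1((0,T),B^\mu)$, the problem
\begin{equation}\label{lame}
\pd_t(\eta\bu)+L\bu=\bff,\qquad\bu|_{\pd\HS}=0,\qquad\eta\bu|_{t=0}=\bm_0
\end{equation}
has a unique solution $\bu=\CS_\eta(\bm_0,\bff)$ in $L_1((0,T),B^{\mu+2})$. The operator $\CS_\eta$ is bounded, and it is a locally Lipschitz function of $\eta\in\CU$ in the operator norm.
\end{thm}

Note that $\eta\bu\in W^1_1(B^\mu)$ by the equation.

\begin{proof}
We first show that $\bm_0\mapsto E_\eta(\cdot)\bm_0$ is bounded from $B^\mu$ to $L_1(B^{\mu+2})$ and locally Lipschitz in $\eta$.

Let $\mu<0$. By Lemma \ref{lem:E} and interpolation between $L_q$ and $W^2_q$,
$$\|E_\eta(t)\bm_0\|_{B^{\mu+2}}\le Ct^{-1-\mu/2}\inf_{\bm_0=\bg+\bh}\bigl(\|\bg\|_{Y_0}+t^{-1}\|\bh\|_{Y_{-1}}\bigr).$$
The integral of the right side is bounded by the norm of $(Y_0,Y_{-1})_{-\mu/2,1}=B^\mu$. The same argument applies to $E_{\eta'}-E_{\eta''}$.

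Let $\mu>0$. Since $\mu<s+1$, the functions $\eta^{\pm1}$ multiply $B^\mu=(Y_0,Y_1)_{\mu/2,1}$. By the theorem of Da Prato and Grisvard \cite{DG}, the generator of an analytic semigroup has $L_1$ maximal regularity in such an interpolation space. Thus $\bu=E_\eta(\cdot)\bm_0$ satisfies
$$\|\bu\|_{L_\infty(B^\mu)}+\|\eta^{-1}L\bu\|_{L_1(B^\mu)}\le C\|\eta^{-1}\bm_0\|_{B^\mu},$$
and \eqref{ell} gives the bound. The function $\bu'=E_{\eta'}(\cdot)\bm_0$ solves \eqref{lame} with the datum $\eta\bm_0/\eta'$ and the force $(1-\eta/\eta')L\bu'$. By Duhamel's formula,
$$\|\bu'-\bu\|_{L_1(B^{\mu+2})}\le C\|\eta'-\eta\|_{B^{s+1}}\bigl(\|\bm_0\|_{B^\mu}+\|\bu'\|_{L_1(B^{\mu+2})}\bigr).$$
This yields first a locally uniform bound and then the Lipschitz property. The case $\mu=0$ follows by real interpolation with second index $1$.

For $\bm_0\in C_0^\infty(\HS)$, the function $E_\eta(\cdot)\bm_0$ solves \eqref{lame} with $\bff=0$. By density and Fubini's theorem, $\bu=E_\eta(t)\bm_0+\int_0^tE_\eta(t-\tau)\bff(\tau)\d\tau$ is a solution in general, with the stated bounds.

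If $\bu$ is a solution with zero data, then $\zeta=\int_0^t\bu\d\tau$ satisfies $L\zeta=-\eta\pd_t\zeta\in L_1(L_q)$. Hence $\zeta\in W^1_1(L_q)\cap L_1(D_q)$ is a strong solution with zero data, and so $\zeta=0$.
\end{proof}

We next consider the system linearized at the equilibrium:
\begin{equation}\label{lin}
\pd_ta+\dv\bu=0,\quad\pd_t\bu+L\bu+\nabla a=0,\quad\bu|_{\pd\HS}=0,\quad(a,\bu)|_{t=0}=U_0.
\end{equation}
It is equivalent to $a=a_0-\dv\zeta$ and
$$(I-\CM)\bu=\CS_1(\bm_0,-\nabla a_0),\qquad\text{where }\CM\bu=\CS_1(0,\nabla\dv\zeta).$$
For $t\le T$, the norm of $\CM\bu$ in $L_1((0,t),B^{\mu+2})$ is at most $C_T\int_0^t\|\bu\|_{L_1((0,\tau),B^{\mu+2})}\d\tau$. Hence $\CM$ has spectral radius zero, and $I-\CM$ is invertible for every $T$. So \eqref{lin} is uniquely solvable, and
\begin{equation}\label{linest}
\|(a,\bu)\|_{L_\infty(\CH^\mu)}+\|\bu\|_{L_1(B^{\mu+2})}\le C_T\|U_0\|_{\CH^\mu}\qquad(-1+1/q<\mu<1/q).
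\end{equation}
We fix $\sigma>0$ with $s-\sigma>-1+1/q$.

\begin{thm}\label{thm:damp}
There is a constant $C_*$, independent of $T>0$, such that the solution of \eqref{lin} satisfies
$$\|(a,\bu)(T)\|_{\CH^s}\le C_*e^{-T/(2\alpha+\beta)}\|U_0\|_{\CH^s}+C_T\|U_0\|_{\CH^{s-\sigma}}.$$
\end{thm}

\begin{proof}
Choose $\mu<0<\mu'$ in $(-1+1/q,1/q)$ with $\mu\le s-\sigma$ and $\mu'\ge s$. By Lemma \ref{lem:E} and (B1), $\|E_1(t)\|_{\CL(B^\mu,B^{\mu'})}\le C_Tt^{-(\mu'-\mu)/2}\le C_Tt^{-1/2}$. Duhamel's formula and \eqref{linest} give
\begin{equation}\label{uT}
\|\bu(T)\|_{B^s}\le C_T\|U_0\|_{\CH^{s-\sigma}}.
\end{equation}

Put $p=a-\beta\dv\bu$ and $M=I-H/2$. The momentum equation reads $\alpha(1-\Delta)\bu=\alpha\bu-\pd_t\bu-\nabla p$. Applying $\dv G$ and Lemma \ref{lem:H}, we obtain
$$(\alpha+\beta M)\dv\bu=Ma-\pd_t\dv G\bu+\alpha\dv G\bu-Gp.$$
The operator $\alpha+\beta M=(\alpha+\beta)(I-H)+(\alpha+\beta/2)H$ is invertible, and
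$$\Lambda:=M(\alpha+\beta M)^{-1}=\frac{I-H}{\alpha+\beta}+\frac H{2\alpha+\beta}.$$
Since $H$ is a projection, $\|e^{-t\Lambda}\|_{\CL(B^{s+1})}\le Ce^{-t/(2\alpha+\beta)}$. Since $\dv\bu=-\pd_ta$, the function $h=(\alpha+\beta M)a-\dv G\bu$ satisfies
$$\pd_th+\Lambda h=Gp-(\alpha+\Lambda)\dv G\bu.$$
As $W^2_q\subset B^{s+1}$, the $B^{s+1}$ norm of the right side is at most $C(\|p\|_q+\|\bu\|_{B^s})$. By \eqref{linest} with $\mu=s-\sigma$, its integral over $(0,T)$ is at most $C_T\|U_0\|_{\CH^{s-\sigma}}$. Finally, $\|h(0)\|_{B^{s+1}}\le C\|U_0\|_{\CH^s}$ and $\|a\|_{B^{s+1}}\le C(\|h\|_{B^{s+1}}+\|\bu\|_{B^s})$. Together with \eqref{uT}, this proves the theorem.
\end{proof}

\section{A proof of Theorem \ref{thm:local}}\label{sec:local}

\begin{lem}\label{lem:X}
There are $c_0>0$ and $C_0$ with the following property. If $\|\zeta\|_{B^{s+2}}\le c_0$ and $\zeta|_{\pd\HS}=0$, then $X=\mathrm{id}+\zeta$ is a $C^1$ diffeomorphism of $\overline{\HS}$. The map $f\mapsto f\circ X$ is an isomorphism of $B^{s+1}$ and of $B^{s+2}$, and $f\mapsto Jf\circ X$ is an isomorphism of $B^s$. These operators and their inverses have norms at most $C_0$ and depend strongly continuously on $\zeta\in B^{s+2}$.
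\end{lem}

\begin{proof}
The zero extension of $\zeta$ has a small Lipschitz constant. So $X$ extends to a bi-Lipschitz bijection of $\BR^N$ that fixes the lower half-space, and the first assertion follows. By (B2), $J^{\pm1}-1$ and $\BA-\BI$ are bounded in $B^{s+1}$.

Composition with $X^{\pm1}$ is bounded on $L_q$ and $W^1_q$, hence on $B^\mu$ for $0<\mu<1$. We have
$$\nabla(f\circ X)=(\nabla f\circ X)\nabla X,\qquad\nabla(f\circ X^{-1})=(\nabla f\,\BA)\circ X^{-1}.$$
These formulas and (B2) give boundedness for $1<\mu<2$ with $\mu\le s+2$, and interpolation gives $\mu=1$. This covers $\mu=s+1$, and the same formulas then cover $\mu=s+2$.

The maps $f\mapsto Jf\circ X$ and $f\mapsto(f/J)\circ X^{-1}$ are the transposes of composition with $X^{-1}$ and $X$. They are therefore bounded on $L_q$ and $W^{-1}_q$, hence on $B^\mu$ for $-1+1/q<\mu<0$. For $0<\mu<1/q$ we use (B2), and for $\mu=0$ interpolation.

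Let $\zeta_n\to\zeta$ in $B^{s+2}$, and let $f$ be smooth with bounded support. Then $f\circ X_n^{\pm1}$ converges in $L_q$ and is bounded in $B^{s+2}$, so it converges in $B^{s+1}$. Density, (B2) and the chain rule give all the continuity assertions.
\end{proof}

\noindent\textbf{Equivalence of \eqref{ns} and \eqref{lag}.}
Let $\bu$ solve \eqref{lag} with $\|\bu\|_{L_1(B^{s+2})}\le c_0$, and define
\begin{equation}\label{back}
\bv=\bu\circ X^{-1},\qquad\rho=(\rho_0/J)\circ X^{-1},\qquad\rho\bv=(\rho_0\bu/J)\circ X^{-1}.
\end{equation}
By Lemma \ref{lem:X}, \eqref{class} holds.

Conversely, let $(\rho,\bv)$ be a solution with $C_0\|\bv\|_{L_1(B^{s+2})}\le c_0$. By Lemma \ref{lem:X}, the Picard iterates $\zeta_{n+1}=\int_0^t\bv\circ(\mathrm{id}+\zeta_n)\d\tau$, $\zeta_0=0$, stay in the ball of radius $c_0$ in $B^{s+2}$. They converge uniformly to the displacement $\zeta$ of the flow of $\bv$. By the Fatou property of Besov spaces, $\zeta(t)$ lies in the same ball. Hence $\bu=\bv\circ X\in L_1(B^{s+2})$.

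In both directions, for a cut-off function $\chi\ge0$ we have
$$\int\chi\rho|\bv|^2\d x\le C_\chi\|\rho\bv\|_{W^{-1}_q}\|\bv\|_{W^1_\infty}\in L_1(0,T).$$
So $\bv$ and $\bu$ are locally square integrable in space and time. By mollification, the weak forms of the equations extend to compactly supported test functions $\psi$ such that $\psi$ and $\nabla\psi$ are continuous and $\pd_t\psi\in L_2$. This class is invariant under composition with $X^{\pm1}$. The change of variables is therefore legitimate, and it transforms \eqref{ns} into $\rho\circ X=\rho_0/J$ and \eqref{lag}, and conversely.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $T\le1$ and $\omega\le c_0$. On the ball of radius $\omega$ in $\{\bu\in L_1((0,T),B^{s+2})\mid\bu|_{\pd\HS}=0\}$, consider
$$\Gamma(\bu)=\CS_{\rho_0}(\bm_0,\dv\BF(\bu)).$$
We have $\sup_t\|\nabla\zeta\|_{B^{s+1}}\le C\|\bu\|_{L_1(B^{s+2})}$. Hence \eqref{F} and (B2) give
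\begin{align*}
\|\BF(\bu)\|_{L_1(B^{s+1})}&\le C(\omega^2+T),\\
\|\BF(\bu_1)-\BF(\bu_2)\|_{L_1(B^{s+1})}&\le C(\omega+T)\|\bu_1-\bu_2\|_{L_1(B^{s+2})}.
\end{align*}
The norm of $\CS_{\rho_0}(\bm_0,0)$ in $L_1((0,T),B^{s+2})$ tends to $0$ with $T$. We choose first $\omega$ and then $T$ small. By Theorem \ref{thm:MR}, $\Gamma$ is then a contraction of the ball for all data in a neighborhood of $U_0$, and it is Lipschitz in the data. Thus $\bu\in L_1(B^{s+2})$ and $\rho_0\bu\in C([0,T],B^s)$ depend continuously on the data. Formula \eqref{back} and Lemma \ref{lem:X} give existence and continuous dependence.

Any solution of \eqref{ns} yields a fixed point of $\Gamma$ in this ball on a short interval. So it is unique there, and uniqueness on any interval follows by continuation.

For the last assertion we use Angenent's scaling trick \cite{Ang}. For $1/2\le\lambda\le1$, the function $\bu_\lambda(t)=\lambda\bu(\lambda t)$ lies in the ball and has the displacement $\zeta_\lambda(t)=\zeta(\lambda t)$. It satisfies
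$$\pd_t(\rho_0\bu_\lambda)+\lambda L\bu_\lambda=\dv\bigl(\lambda\Psi(\nabla\zeta_\lambda)\nabla\bu_\lambda-\lambda^2\Phi(a_0,\nabla\zeta_\lambda)\bigr),\qquad\rho_0\bu_\lambda|_{t=0}=\lambda\bm_0.$$
Hence $\bu_\lambda=\Gamma(\bu_\lambda)+O(1-\lambda)$, and so $\|\bu_\lambda-\bu\|_{L_1(B^{s+2})}\le C(1-\lambda)$. It follows that the integrable function $\tau\mapsto e^\tau\|\bu(e^\tau)\|_{B^{s+2}}$ has bounded variation on $(-\infty,\log T)$. Thus $t\|\bu(t)\|_{B^{s+2}}$ is essentially bounded. We may restart at any time, and the existence time is locally uniform, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vel}]
(1) We claim that the product is bounded from $B^{s+1}\times B^s$ to $B^s$. For $s>0$ this is (B2), so let $s\le0$, in which case $q\ge2$. The two paraproducts belong to $B^s$ and to $B^{2s+1-N/q}\subset B^s$. If $s>-1/2$, the remainder belongs to $B^{2s+1}_{q/2,1}\subset B^s$. If $s=-1/2$ and $q>2N$, it belongs to $L_{q/2}\subset B^{-N/q}_{q,\infty}\subset B^s$. This proves the claim.

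So $(\rho-1,\bv)\mapsto U$ is a homeomorphism of $\{\inf\rho>0\}\subset\CH^s$, and Theorem \ref{thm:local} carries over. By interpolation $\bv\in L_2(B^{s+1})$. The equations then give $\pd_t\rho^{\pm1}\in L_2(B^s)$ and $\pd_t(\rho\bv)\in L_1(B^s)$. Leibniz' rule gives $\pd_t\bv\in L_1(B^s)$.

(2) Here $s<-1/2$ or $(q,s)=(2N,-1/2)$. For $\chi_1,\chi_2\in C_0^\infty(\HS)$ let
$$f_\lambda=\lambda^{-s-1}\chi_1\cos\lambda x_1,\qquad g_\lambda=\lambda^{-s}\chi_2\cos\lambda x_1.$$
As $\lambda\to\infty$, we have $\limsup\|f_\lambda\|_{B^{s+1}}\le C\|\chi_1\|_q$ and $\limsup\|g_\lambda\|_{B^s}\le C\|\chi_2\|_q$, while $\lambda^{2s+1}f_\lambda g_\lambda\to\chi_1\chi_2/2$ in $B^s$. So the product is unbounded if $s<-1/2$. If it were bounded for $(q,s)=(2N,-1/2)$, we would get $\|\chi_1\chi_2\|_{B^s}\le C\|\chi_1\|_{2N}\|\chi_2\|_{2N}$, and hence $L_N\subset B^{-1/2}_{2N,1}$. This is false, because $L_N\subset B^{-1/2}_{2N,r}$ only for $r\ge N$ \cite{ST}.

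By homogeneity there are $(a_0^n,\bv_0^n)\in C_0^\infty(\HS)$ tending to $0$ in $\CH^s$ with $\|a_0^n\bv_0^n\|_{B^s}=1$. Then $\|\bm_0^n\|_{B^s}\to1$. Suppose that $\bv^n\to0$ in $L_1((0,T),B^{s+2})$. By Lemma \ref{lem:X}, $\bu^n\to0$ in the same space, and by \eqref{lag}, $\rho_0^n\bu^n\to0$ in $W^1_1((0,T),B^s)$. Hence $\bm_0^n\to0$ in $B^s$, a contradiction.
\end{proof}

\section{Low frequency analysis}\label{sec:low}

In this section $N\ge3$, $\kappa=N/2-1$, $K=2N$, and the time interval is $(0,\infty)$. Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks \emph{in the variable $x'$}, with spectrum in $2^{j-1}\le|\xi'|\le2^{j+1}$. We write $f_j=\Delta_jf$ and $S_k=\sum_{j\le k}\Delta_j$. We say that $f$ is \emph{band-limited} if its spectrum in $x'$ is bounded. Constants may depend on this bound, which will depend only on $N$. The norm of $L_{p_1}$ in $t$, $L_{p_2}$ in $x_N$ and $L_{p_3}$ in $x'$, with the last taken first, is denoted by $\|\cdot\|_{(p_1,p_2,p_3)}$.

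\begin{thm}\label{thm:ref}
Let $V_0=(b_0,\bz_0)\in L_{2N-2}$ have spectrum in $|\xi'|\le2$, let $\bz_0|_{\pd\HS}=0$, and let $\sum_j2^{j\kappa}\|\Delta_jV_0\|_{H^{K+1}}\le\epsilon$. If $\epsilon$ is small, there exists $V=(b,\bz)\in C([0,\infty),L_{2N-2})$ with $V(0)=V_0$ and $\bz|_{\pd\HS}=0$ such that, with $r=1+b$,
\begin{equation}\label{approx}
\pd_tr+\dv\bz=0,\qquad\pd_t\bz+\dv\frac{\bz\otimes\bz}r+L\frac\bz r+\nabla P(r)=\dv\BE,
\end{equation}
and
\begin{equation}\label{refest}
\|V\|_{L_\infty(L_{2N-2}\cap L_\infty)}+\|V\|_{L_2(L_\infty)}+\|(\nabla V,\pd_t\bz)\|_{(2,2,2N-2)}+\|\BE\|_{L_2(L_2)}\le C\epsilon.
\end{equation}
\end{thm}

The term $L(b\bz/r)$ loses one normal derivative of $b$. Because $\bz$ vanishes on the boundary, this is a loss of only one conormal derivative
$$Z=\frac{x_N}{1+x_N}\pd_N.$$
We shall compensate it by a gain at low tangential frequencies. Conormal derivatives were used for the related low Mach number problem in \cite{MRS}.

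The operator $Z$ commutes with $\Delta_j$, and
\begin{equation}\label{comm}
[\pd_N,Z^k]=\sum_{l<k}c_{k,l}(x_N)\pd_NZ^l,
\end{equation}
where the $c_{k,l}$ and all their derivatives are bounded. Composition with the flow of $Z$ is a $C_0$ group $e^{\tau Z}$ on $L_2$ and on $H^1$. We set
$$[f]_0=\|f\|_{L_\infty(H^1)}+\|\nabla f\|_{L_2(L_2)},\qquad[V]_1=[V]_0+\|(\nabla^2\bz,\pd_t\bz)\|_{L_2(L_2)}.$$

\begin{lem}\label{lem:MN}
Let $V_0$ and $\BG$ be band-limited, and let $\bz_0|_{\pd\HS}=0$. The solution of
\begin{equation}\label{linG}
\pd_tb+\dv\bz=0,\quad\pd_t\bz+L\bz+\nabla b=\dv\BG,\quad\bz|_{\pd\HS}=0,\quad V(0)=V_0
\end{equation}
satisfies
$$\sum_{l\le K}[Z^lV]_1\le C\sum_{l\le K}\bigl(\|Z^lV_0\|_{H^1}+\|Z^l\BG\|_{L_2(H^1)}\bigr),$$
whenever the right side is finite.
\end{lem}

\begin{proof}
We first let the right sides of the two equations be general band-limited functions $e\in L_2(H^1)$ and $\bg\in L_2(L_2)$. On finite intervals there is a unique solution with $b\in H^1(H^1)$ and $\bz\in H^1(L_2)\cap L_2(H^2)$. This follows from $L_2$ maximal regularity for $L$ and the Volterra argument used for \eqref{lin}. It is band-limited by uniqueness. We claim that
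\begin{equation}\label{MN}\begin{gathered}
[V]_1\le C\bigl(\|V_0\|_{H^1}+\|e\|_{L_2(H^1)}+\|\bg\|_{L_2(L_2)}+I^{1/2}\bigr),\\
I=\sup_t\Bigl|\int_0^t\{(e,b)+(\bg,\bz)\}\d\tau\Bigr|.
\end{gathered}\end{equation}
The argument follows Matsumura and Nishida \cite{MN}. The energy identity bounds $V$ in $L_\infty(L_2)$ and $\nabla\bz$ in $L_2(L_2)$. Testing with $\pd_t\bz$ gives
$$\|\pd_t\bz\|_2^2+\frac{\mathrm d}{\mathrm dt}\Bigl\{\frac12\langle L\bz,\bz\rangle-(b,\dv\bz)\Bigr\}=(\dv\bz-e,\dv\bz)+(\bg,\pd_t\bz).$$
This bounds $\nabla\bz$ in $L_\infty(L_2)$ and $\pd_t\bz$ in $L_2(L_2)$. Tangential derivatives cost nothing, because $V$ is band-limited. Combining the mass equation with the last component of the momentum equation, we get
$$(\alpha+\beta)\pd_t\pd_Nb+\pd_Nb=g_N+(\alpha+\beta)\pd_Ne-\pd_tz_N+\alpha(\Delta'z_N-\pd_N\dv'\bz').$$
The right side is already bounded in $L_2(L_2)$. Hence $\pd_Nb$ is bounded in $L_\infty(L_2)\cap H^1(L_2)$, and so $\nabla\dv\bz$ is bounded in $L_2(L_2)$. The estimate for the Stokes system in the half-space \cite[Section IV.3]{Ga},
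$$\|\nabla^2\bz\|_2+\|\nabla b\|_2\le C\bigl(\|-\alpha\Delta\bz+\nabla b\|_2+\|\nabla\dv\bz\|_2\bigr),$$
completes the proof of \eqref{MN}.

For \eqref{linG} we have $I\le\|\BG\|_{L_2(L_2)}\|\nabla\bz\|_{L_2(L_2)}$, so \eqref{MN} bounds $[V]_1$. Now let $1\le k\le K$. The pair $Z^kV$ satisfies the boundary condition and solves the system with
$$e=[\dv,Z^k]\bz,\qquad\bg=Z^k\dv\BG+[L,Z^k]\bz+[\nabla,Z^k]b.$$
By \eqref{comm},
$$\|e\|_{L_2(H^1)}+\|\bg\|_{L_2(L_2)}\le C\sum_{l<k}[Z^lV]_1+C\sum_{l\le k}\|Z^l\BG\|_{L_2(H^1)}.$$
Moreover $\|Z^kV\|_{L_2(L_2)}\le[Z^{k-1}V]_1$, which controls $I$. The lemma follows by induction. To justify the differentiation, one applies this argument to $\tau^{-1}(e^{\tau Z}-1)Z^{k-1}V$ and lets $\tau\to0$.
\end{proof}

For band-limited functions $f=\sum_jf_j$ we introduce the norms
\begin{gather*}
\|f\|_\CA=\sum_j\sum_{l\le K}2^{j\kappa}[Z^lf_j]_0,\qquad\|V\|_\CV=\sum_j\sum_{l\le K}2^{j\kappa}[Z^lV_j]_1,\\
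\|f\|_{\tau,k}=\sum_j\sum_{l\le k}2^{j\tau}\|Z^lf_j\|_{L_2(H^1)}.
\end{gather*}
In $\CV$ we require that $\bz|_{\pd\HS}=0$. The one-dimensional inequality $\sup|f|^2\le2\|f\|_2\|\pd_Nf\|_2$ gives
\begin{equation}\label{block}\begin{gathered}
\|f_j\|_{(\infty,\infty,2)}+2^{j/2}\|f_j\|_{(2,\infty,2)}\le C[f_j]_0,\\
\|(\nabla\bz_j,\bz_j/x_N)\|_{(2,\infty,2)}\le C[V_j]_1.
\end{gathered}\end{equation}
By Bernstein's inequality in $\BR^{N-1}$, replacing the last exponent $2$ by $2N-2$ costs $2^{j\kappa}$, and replacing it by $\infty$ costs $2^{j(\kappa+1/2)}$. Consequently
\begin{equation}\label{emb}
\|f\|_{(2,\infty,\infty)}+\|f\|_{(\infty,p_2,p_3)}+\|\nabla f\|_{(2,2,p_3)}\le C\|f\|_\CA\qquad(p_2\ge2,\ p_3\ge2N-2),
\end{equation}
and $\|\pd_t\bz\|_{(2,2,2N-2)}\le C\|V\|_\CV$.

\begin{lem}\label{lem:prod}
For band-limited $f$, $g$ and $V=(b,\bz)\in\CV$, we have
$$\|fg\|_\CA+\|fg\|_{\kappa,K}\le C\|f\|_\CA\|g\|_\CA,\qquad\|\nabla(g\bz)\|_{\kappa-1/4,K-1}\le C\|g\|_\CA\|V\|_\CV.$$
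\end{lem}

\begin{proof}
Write $FG=\sum_k(S_kF\,G_k+F_kS_{k-1}G)$. The $k$-th term has spectrum in $|\xi'|\le2^{k+2}$, and $k$ is bounded from above. Estimating the low frequency factor in $L_\infty$ in $x'$ gains $2^{k/2}$. Since $\kappa-1/4>0$, we obtain
\begin{equation}\label{bil}\begin{aligned}
&\sum_j2^{j(\kappa-1/4)}\|\Delta_j(FG)\|_{(p,2,2)}\\
&\qquad\le C\sum_j2^{j\kappa}\|F_j\|_{(p_1,p_2,2)}\sum_j2^{j\kappa}\|G_j\|_{(r_1,r_2,2)}
\end{aligned}\end{equation}
whenever $1/p_1+1/r_1=1/p$ and $1/p_2+1/r_2=1/2$. The same holds a fortiori with $2^{j\kappa}$ on the left.

By Leibniz' rule and \eqref{comm}, it suffices to estimate products of conormal derivatives of the factors. We denote these derivatives again by $f$, $g$ and $\bz$; note that $Z^l\bz$ vanishes on the boundary. In what follows we indicate only the exponents in $(t,x_N)$.

The norms of $fg$ with $p=\infty$, and of $\nabla(fg)$ with $p=2,\infty$, are bounded by \eqref{bil} and \eqref{block}. Here we put an undifferentiated factor in $(\infty,\infty)$ and the other factor in $(p,2)$. For the norm of $fg$ with $p=2$ we use instead
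$$\|S_kf\,g_k\|_{(2,2,2)}\le\|S_kf\|_{(2,\infty,\infty)}\|g_k\|_{(\infty,2,2)}$$
and \eqref{emb}. This proves the first inequality.

For the second we must estimate $\nabla(g\bz)$ and $\nabla^2(g\bz)$ with $p=2$, and one more derivative $Z$ of $g$ is at our disposal. Write
$$\bz\,\pd_N^2g=(\bz+\bz/x_N)Z\pd_Ng.$$
The products $g\nabla\bz$, $g\nabla^2\bz$, $\bz\nabla g$, $\bz\nabla'\nabla g$ and $\bz Z\pd_Ng$ are of type $(\infty,\infty)\times(2,2)$. The remaining products $\nabla\bz\nabla g$ and $(\bz/x_N)Z\pd_Ng$ are of type $(2,\infty)\times(\infty,2)$. So \eqref{bil} and \eqref{block} apply to all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ref}]
Choose $\chi\in C_0^\infty(\BR)$ with $\int\chi=1$ and $\int\tau^l\chi\d\tau=0$ for $1\le l\le K$. For $j\le0$ let $M_j=\int\chi(\tau)\exp(2^{j/4}\tau Z)\d\tau$. This operator commutes with $Z$ and with the tangential blocks. Integration by parts and Taylor's formula give
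\begin{equation}\label{moll}\begin{gathered}
\|M_jf\|_{H^1}+2^{j/4}\|ZM_jf\|_{H^1}\le C\|f\|_{H^1},\\
\|f-M_jf\|_2\le C2^{j(K-1)/4}\|Z^{K-1}f\|_2.
\end{gathered}\end{equation}
Let $\BQ(V)$ and $\pi(b)\bz$ be the Taylor polynomials of degree $N$, at $V=0$, of
$$\BQ^{\rm ex}=\frac{\bz\otimes\bz}r+(P(r)-b)\BI\qquad\text{and}\qquad\frac{b\bz}r,$$
respectively. Neither has constant or linear terms. Put $\mathbb W=\BS(\nabla(\pi(b)\bz))$ and
$$\BG(V)=-\sum_{j\le0}\Delta_j\bigl(\BQ(V)+M_j\mathbb W\bigr).$$
For $\|V\|_\CV\le1$, Lemma \ref{lem:prod} and \eqref{moll} give
\begin{equation}\label{Gest}
\|\BG(V)\|_{\kappa,K}\le C\bigl(\|\BQ(V)\|_{\kappa,K}+\|\mathbb W\|_{\kappa-1/4,K-1}\bigr)\le C\|V\|_\CV^2.
\end{equation}
By multilinearity, $\BG$ has Lipschitz constant $C\delta$ on the ball of radius $\delta\le1$. We apply Lemma \ref{lem:MN} to each block and use the contraction principle among the elements of $\CV$ with spectrum in $|\xi'|\le2$. This gives a solution of \eqref{linG} with $\BG=\BG(V)$ and $\|V\|_\CV\le C\epsilon$. It is continuous in $L_{2N-2}$, since the series of its blocks converges uniformly in time. By \eqref{emb}, the first three terms of \eqref{refest} are bounded by $C\epsilon$.

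Since $\bz/r=\bz-b\bz/r$, equations \eqref{approx} hold with
\begin{align*}
\BE&=\BQ^{\rm ex}+\BS(\nabla(b\bz/r))+\BG(V)\\
&=\BE_0+\sum_{j>0}\Delta_j(\BQ+\mathbb W)+\sum_{j\le0}(I-M_j)\Delta_j\mathbb W,
\end{align*}
where the Taylor remainder satisfies $|\BE_0|\le C|V|^{N-1}(|V|+|\nabla V|)$. By \eqref{emb},
\begin{align*}
\|\BE_0\|_{L_2(L_2)}&\le C\|V\|_{L_\infty(L_{2N-2})}^{N-1}\|V\|_{L_2(L_\infty)}+C\|V\|_{(\infty,\infty,2N-2)}^{N-1}\|\nabla V\|_{(2,2,\infty)}\\
&\le C\epsilon.
\end{align*}
The sum over $j>0$ is bounded in $L_2(L_2)$ by \eqref{Gest}. So is the last sum, by \eqref{moll} and the inequality $(K-1)/4\ge\kappa-1/4$.
\end{proof}

\section{A proof of Theorem \ref{thm:global}}

\begin{prop}\label{prop:step}
There exist $T_*\ge1$, $\epsilon_1>0$ and $C_1\ge1$ with the following property. If $\|U_0\|_{\CH^s}\le\epsilon_1$, then the solution exists on $[0,T_*]$, is given there by \eqref{back}, and depends continuously on $U_0$. Moreover,
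\begin{gather}
\|U\|_{L_\infty((0,T_*),\CH^s)}+\|\bv\|_{L_1((0,T_*),B^{s+2})}\le C_1\|U_0\|_{\CH^s},\label{step1}\\
\|U(T_*)\|_{\CH^s}\le\tfrac12\|U_0\|_{\CH^s}+C_1\|U_0\|_{B^{-N}}.\label{step2}
\end{gather}
\end{prop}

\begin{proof}
Fix $T=T_*\ge1$ so that $C_0C_*e^{-T/(2\alpha+\beta)}\le1/6$, and let $\delta=\|U_0\|_{\CH^s}$. Write $\BF=-(a_0-\dv\zeta)\BI+\BF_2$. Then \eqref{lag} is equivalent to
$$(I-\CM)\bu=\CS_1(\bm_0,-\nabla a_0)+\CS_1(0,\dv\BF_2)+(\CS_{\rho_0}-\CS_1)(\bm_0,\dv\BF).$$
Consider a ball of radius $C_T\delta$ in $L_1((0,T),B^{s+2})$. By (B2) and Theorem \ref{thm:MR}, the last two terms are $O(\delta^2)$ on this ball, with Lipschitz constant $O(\delta)$. For small $\delta$ the contraction principle gives a solution, continuous in the data, which satisfies \eqref{step1}.

If $(a^{\rm lin},\bu^{\rm lin})$ solves \eqref{lin}, then $\bu-\bu^{\rm lin}=O(\delta^2)$ in $L_1(B^{s+2})$. Integrating the equations in time, we find
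$$\|(\rho_0/J-1,\rho_0\bu)(T)-(a^{\rm lin},\bu^{\rm lin})(T)\|_{\CH^s}\le C_T\delta^2.$$
By \eqref{back}, Lemma \ref{lem:X} and Theorem \ref{thm:damp},
$$\|U(T)\|_{\CH^s}\le\delta/6+C_T\delta^2+C_T\|U_0\|_{\CH^{s-\sigma}}.$$
By interpolation, the last term is at most $\delta/6+C\|U_0\|_{B^{-N}}$. Taking $\epsilon_1$ small, we get \eqref{step2}.
\end{proof}

It remains to bound the weak norm in \eqref{step2}. Our solutions are not known a priori to be square integrable. We therefore use the weight $\varphi=\exp(-(1+|x|^2)^{1/2}/R)$ with $R\ge1$, which satisfies $|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi/R$.

\begin{lem}\label{lem:first}
In Proposition \ref{prop:step}, assume {\rm(A)}. Then $\|U\|_{L_2((0,T_*),L_2)}\le C\epsilon$.
\end{lem}

\begin{proof}
Integrating \eqref{lag} in time, we see that $\psi=\varphi\zeta\in W^1_1(H^1_0)$ satisfies
$$\rho_0\pd_t\psi+L\psi=\bh+[L,\varphi]\zeta,\qquad\bh=\varphi\Bigl(\bm_0+\dv\int_0^t\BF\d\tau\Bigr).$$
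Let $g(t)=1+\|\nabla\bu(t)\|_\infty$, so that $\int_0^{T_*}g\le C$. By \eqref{F}, $|\BF|\le C(|a_0|+g|\nabla\zeta|)$. Hence, uniformly in $R$,
\begin{gather*}
\|\bh(0)\|_{H^{-1}}\le C\epsilon,\qquad\|\pd_t\bh\|_{H^{-1}}\le C\epsilon+Cg\|\psi\|_{H^1},\\
\|[L,\varphi]\zeta\|_2\le C\|\psi\|_{H^1}.
\end{gather*}
We test with $\pd_t\psi$ and integrate the term containing $\bh$ by parts in time. With $Y(t)=\sup_{\tau\le t}\|\psi(\tau)\|_{H^1}$, this gives
$$\int_0^t\|\pd_t\psi\|_2^2\d\tau+Y(t)^2\le CY(t)\Bigl(\epsilon+\int_0^tgY\d\tau\Bigr).$$
By Gronwall's inequality, $Y\le C\epsilon$. Letting $R\to\infty$, we get $\|\bu\|_{L_2(L_2)}+\|\nabla\zeta\|_{L_\infty(L_2)}\le C\epsilon$. Since $|\rho\circ X-1|\le C(|a_0|+|\nabla\zeta|)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:rel}
Let $q\ge2$, and let $(\rho,\bv)$ be a solution on $[t_0,t_1]$ with $U\in C([t_0,t_1],L_q)$ and $\|\rho-1\|_{L_\infty(L_\infty)}$ small. Let either $V=0$ and $\BE=0$, or $(V,\BE)$ be given by Theorem \ref{thm:ref} with small $\epsilon$. Then, with $C$ independent of $t_0$ and $t_1$,
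$$\sup_{t_0\le t\le t_1}\|U(t)-V(t)\|_2\le C\bigl(\|U(t_0)-V(t_0)\|_2+\|\BE\|_{L_2(L_2)}\bigr).$$
\end{lem}

\begin{proof}
Put $\tilde\bv=\bz/r$, $\bw=\bv-\tilde\bv$, $\theta=\rho/r$ and $D_t=\pd_t+\bv\cdot\nabla$. From \eqref{ns} and \eqref{approx} we get
\begin{equation}\label{diff}\begin{gathered}
D_t\theta=-\theta(\dv\bw+\bw\cdot\nabla r/r),\\
\rho D_t\bw+L\bw+\nabla(P(\rho)-P(r))=\bg-\dv\BE,
\end{gathered}\end{equation}
where
$$\bg=-(\theta-1)\bigl(\pd_t\bz+\dv(\bz\otimes\bz/r)\bigr)-\rho\,\bw\cdot\nabla\tilde\bv.$$
Let $\Pi(\theta)=\int_1^\theta P(\tau)\tau^{-2}\d\tau$. It is comparable to $(\theta-1)^2$ near $\theta=1$, and
$$\rho D_t\Pi(\theta)=-P(\theta)(r\dv\bw+\bw\cdot\nabla r).$$
Since $U-V=(r(\theta-1),\rho\bw+(\theta-1)\bz)$, the quantity
$$Y^2=\int\varphi^2\rho\Bigl(\frac12|\bw|^2+\Pi(\theta)\Bigr)\d x$$
is comparable to $\|\varphi(U-V)\|_2^2$. It is continuous on $[t_0,t_1]$.

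By Theorem \ref{thm:local}, $\bv$ and $\nabla\bv$ are bounded on compact subintervals of $(t_0,t_1]$. In Lagrange coordinates on a short such interval, $\varphi\bw$ belongs to $L_2(H^1_0)$, and by \eqref{diff} its product with the initial density belongs to $H^1(H^{-1})$. The Lions--Magenes lemma thus permits us to test \eqref{diff} with $\varphi^2\bw$. We obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}Y^2+\langle L(\varphi\bw),\varphi\bw\rangle
&=\int\varphi^2\bigl(P(r\theta)-P(r)-rP(\theta)\bigr)\dv\bw\d x\\
&\quad+\int\varphi^2(\bg-P(\theta)\nabla r)\cdot\bw\d x+\int\BE:\nabla(\varphi^2\bw)\d x+I_R,
\end{align*}
where the terms containing $\nabla\varphi$ satisfy
$$|I_R|\le CR^{-1}Y\bigl((1+\|\bv\|_\infty)Y+\|\nabla(\varphi\bw)\|_2\bigr).$$

If $V=0$, the three integrals vanish. Otherwise $N\ge3$, and we argue as follows. The function $P(r\theta)-P(r)-rP(\theta)$ vanishes for $r=1$ and for $\theta=1$, so it is $O(|b||\theta-1|)$. Also
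$$|\bg-P(\theta)\nabla r|\le C(|\nabla V|+|\pd_t\bz|)(|\theta-1|+|\bw|).$$
We use the Sobolev trace inequality
$$\sup_{x_N>0}\|f(\cdot,x_N)\|_{L_p(\BR^{N-1})}\le C\|\nabla f\|_2,\qquad\frac1p=\frac12-\frac1{2N-2}.$$
By H\"older's inequality, the three integrals are bounded by
$$C\bigl(k(t)Y+\|\BE\|_2\bigr)\bigl(\|\nabla(\varphi\bw)\|_2+R^{-1}Y\bigr),$$
where
$$k(t)=\|b\|_\infty+\|(\nabla V,\pd_t\bz)\|_{L_2(\BR_+,L_{2N-2}(\BR^{N-1}))}.$$
By \eqref{refest}, $\int_0^\infty k^2\d t\le C\epsilon^2$. Young's inequality now gives
$$\frac{\mathrm d}{\mathrm dt}Y^2\le C\bigl(k^2+R^{-1}(1+\|\bv\|_\infty)\bigr)Y^2+C\|\BE\|_2^2.$$
We apply Gronwall's inequality and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By the last assertion of Theorem \ref{thm:local} and interpolation, $U$ is continuous in $L_q$ for $t>0$. If $s\ge0$, it is also continuous at $t=0$.

Under (A), take $V=0$. By Lemma \ref{lem:first}, there is a $t_0\in(0,T_*)$ with $\|U(t_0)\|_2\le C\epsilon$.

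Under (B), take $t_0=0$ and construct $V$ as follows. Extend $U_0^2$ to $\BR^N$ with comparable norm, and let $U^\ell$ be the low frequency part of the extension, with spectrum in $|\xi|\le2$. The high frequency part is $O(\epsilon)$ in $B^\kappa_{2,1}(\BR^N)$. As $\kappa\ge1/2$, both it and its trace are $O(\epsilon)$ in $L_2$.

Let $\bg$ be the trace of the momentum part of $U^\ell$. Then $\|\bg\|_{L_2(\BR^{N-1})}\le C\epsilon$. For $N\ge4$ this follows from the trace condition in (B), and for $N=3$ from the trace theorem for $\dot B^{1/2}_{2,1}$. Set
$$V_0=U^\ell-(0,e^{-x_N}\bg(x')).$$
The $k$-th dyadic block of $U^\ell$ in $\BR^N$ contributes only to the tangential blocks with $j\le k+2$. Since $\kappa>0$, it follows that $\sum_j2^{j\kappa}\|\Delta_jV_0\|_{H^{K+1}}\le C\epsilon$. Moreover, $\|U_0-V_0\|_2\le C\epsilon$, and $V_0\in W^k_q$ for all $k$ by Bernstein's inequality. Let $V$ be given by Theorem \ref{thm:ref}. Since $q\ge2N-2$, we have $\sup_t\|V(t)\|_q\le C\epsilon$. For the moment, assume that $U$ is continuous in $L_q$ at $t=0$.

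In both cases $L_2+L_q\subset B^{-N}$. So Lemma \ref{lem:rel} gives a constant $C_2$, independent of time, such that
\begin{equation}\label{weak}
\|U(t)\|_{B^{-N}}\le C_2\epsilon\qquad(t\ge T_*),
\end{equation}
as long as the solution exists and $\|\rho-1\|_\infty$ stays small.

Put $C_3=C_1(1+2C_2)$. We claim that $\|U(nT_*)\|_{\CH^s}\le C_3\epsilon$ for all $n\ge0$, if $\epsilon_0$ is small. For $n=0,1$ this follows from \eqref{step1}. Suppose that it holds up to some $n\ge1$. By Proposition \ref{prop:step}, the solution exists on $[0,(n+1)T_*]$ and satisfies $\|U\|_{\CH^s}\le C_1C_3\epsilon$ there. Thus \eqref{weak} applies, and \eqref{step2} yields
$$\|U((n+1)T_*)\|_{\CH^s}\le\tfrac12C_3\epsilon+C_1C_2\epsilon\le C_3\epsilon.$$
This proves the claim. Together with \eqref{step1}, it gives global existence and \eqref{globalest}.

It remains to remove the continuity assumption under (B) when $s<0$. Extending and mollifying $U_0-V_0$, we obtain data $U_0^m\in\CH^0$ with $U_0^m\to U_0$ in $\CH^s$ and $\|U_0^m-V_0\|_2\le C\epsilon$. The pair $(q,0)$ satisfies \eqref{range}. By Theorem \ref{thm:local} for this pair and by uniqueness, the corresponding solutions $U^m$ are continuous in $\CH^0\subset L_q$ at $t=0$. So they satisfy \eqref{globalest} uniformly in large $m$. Applying the continuity in Proposition \ref{prop:step} on the successive intervals $[nT_*,(n+1)T_*]$, we pass to the limit $m\to\infty$.
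\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:danchin}]
The space $\dot B^{N/2}_{2,1}$ multiplies $\dot B^{N/2-1}_{2,1}$, so $\|U_0\|_{\dot B^{N/2-1}_{2,1}}\le C\epsilon$. Since $q\ge N$, Bernstein's inequality gives $\|U_0\|_{\CH^s}\le C\epsilon$. If $N=2$, then $\dot B^0_{2,1}\subset L_2$, and (A) holds with $C\epsilon$ in place of $\epsilon$. If $N\ge3$, then (B) holds with $U_0^2=U_0$. Indeed, $\rho_0$ is bounded, so the trace of $\rho_0\bv_0$ vanishes when that of $\bv_0$ does.
\end{proof}

\end{document}
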